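# The variance of the critical Sherrington–Kirkpatrick free energy from one quadratic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer proved that the free energy $F$ of the Sherrington–Kirkpatrick model at $\beta=1$ satisfies
$$\tfrac12\log\log\log N-C\le \operatorname{Var}F\le\tfrac14\log N+C.$$
We give short, self-contained proofs of both bounds. The upper bound, with $C=0$, follows from one quadratic inequality for the spin correlations. Its proof uses only the Hermite expansion and the positivity of a Gram matrix. As a complement, the same method gives the sharp upper coefficient $\frac16$.

## 1. Introduction

Let $x=(x_{ij})_{1\le i<j\le N}$ be independent standard Gaussian variables, and set
$$
H(\sigma)=\frac1{\sqrt N}\sum_{i<j}x_{ij}\sigma_i\sigma_j,\qquad
F=\log\Big(2^{-N}\sum_{\sigma\in\{\pm1\}^N}e^{H(\sigma)}\Big).
$$
This is the free energy at the critical inverse temperature, written $F_N(1)$ in [9]. We write $\langle\cdot\rangle$ for the Gibbs average.

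**Theorem 1.** For every $N\ge1$,
$$\operatorname{Var}F\le\frac14\log N.$$

**Theorem 2.** Let $K=\lfloor \log N/(5\log\log N)\rfloor$. As $N\to\infty$,
$$\operatorname{Var}F\ge\frac12\sum_{k=3}^{K}\frac1k-o(1).$$

Theorem 1 is the main theorem of Schertzer [9], without its additive constant. Theorem 2 contains his lower bound, in which the sum stops at $\lfloor\log\log N\rfloor$. In particular, it gives $\operatorname{Var}F\ge\frac12\log\log\log N-C$.

The following complement is not used in either proof.

**Theorem 3.** For every $N\ge1$,
$$\operatorname{Var}F\le\frac16\log N+18.$$

### Previous results

Chen and Lam [4] proved $\operatorname{Var}F=O(\log^2N)$. Four later proofs give an upper bound at least as strong as $\frac14\log N+C$. Each relies on a substantial further result.

- Schertzer [9] combines W.-K. Chen's Gaussian convexity theorem [3] with a Laplace analysis of the critical Curie–Weiss partition function. The convexity theorem is proved by stochastic control, or from Ehrhard's inequality [7]. Schertzer's lower bound uses Talagrand's estimate $\chi=O(\sqrt N)$ [10, Proposition 11.7.8]. Here $\chi=N\,\mathbb E\langle R^2\rangle$, and $R=\sigma\cdot\rho/N$ is the overlap of two independent Gibbs samples.
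- Du and Huang [6] proved the sharp asymptotics $\operatorname{Var}F=\frac16\log N+O(1)$. They use a comparison with the spherical model, random matrix edge estimates and the cavity method.
- Y. Chen [5] gave a second proof of these asymptotics. Its upper bound uses Gaussian convexity, an information-percolation inequality and the susceptibility of the critical random graph.
- Tierz [11] proved $\operatorname{Var}F\le\frac12\log\chi$ by interpolating in the couplings at one spin and using a Schur complement. By itself this gives the coefficient $\frac12$. He obtains $\frac14$ by citing Talagrand's estimate, and $\frac16$ by citing the bound $\chi=O(N^{1/3})$ of [6].

### What is new

Our proof of Theorem 1 is closest to [11], where differentiation at one spin and positivity of the Schur complement already appear. The new observation is that the rank-one term removed by the Schur complement should be kept. It closes the estimate into the quadratic inequality (5) below, so no outside bound on $\chi$ is needed. Indeed, the case $t=1$ of (5) is Talagrand's estimate with constant one. The proof uses no Gaussian convexity, no moments of the partition function and no asymptotic analysis.

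For Theorem 2 we project onto cycles, as in [9] and going back to [1]. A two-term recursion replaces the cumulant expansion of [9], and (5) replaces the citation of Talagrand. We do not recover the sharp lower bound of [5, 6].

Theorem 3 is known with an unspecified constant. What is new there is the elementary proof.

## 2. Preliminaries

Let $x=(x_e)$ be a standard Gaussian vector and $\tilde x$ an independent copy. For $t\in[0,1]$, put $x'=tx+\sqrt{1-t^2}\,\tilde x$. **A prime always means evaluation at $x'$.**

Let $f$ be smooth with bounded gradient, and let $\hat f(\alpha)$ be its coefficients in the orthonormal Hermite basis. We use the textbook identities
$$
\mathbb E[ff']=\sum_\alpha t^{|\alpha|}\hat f(\alpha)^2,\qquad
\mathbb E[\partial_ef\,(\partial_ef)']=\sum_{\alpha\ne0}\alpha_e\,t^{|\alpha|-1}\hat f(\alpha)^2. \tag{1}
$$
For the first, see [8, Chapter 11]. The second is the first applied to $\partial_ef$, whose coefficient at $\alpha-1_e$ is $\sqrt{\alpha_e}\,\hat f(\alpha)$.

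Summing the second identity over $e$ and integrating gives the usual variance formula (cf. [2]):
$$
\operatorname{Var}f=\int_0^1\sum_e\mathbb E[\partial_ef\,(\partial_ef)']\,dt. \tag{2}
$$

Call $f$ *odd in* a set $J$ of coordinates if negating all of them simultaneously changes the sign of $f$. In that case $\hat f(\alpha)=0$ unless $\sum_{e\in J}\alpha_e\ge1$. Comparing the two series in (1) term by term gives
$$
\mathbb E[ff']\le t\sum_{e\in J}\mathbb E[\partial_ef\,(\partial_ef)']
\qquad\text{if $f$ is odd in $J$.} \tag{3}
$$

Finally, put $D_{ij}=\sqrt N\,\partial/\partial x_{ij}$. For any function $\varphi$ of the spins,
$$
D_{ij}F=\langle\sigma_i\sigma_j\rangle,\qquad
D_{ij}\langle\varphi\rangle=\langle\varphi\,\sigma_i\sigma_j\rangle-\langle\varphi\rangle\langle\sigma_i\sigma_j\rangle. \tag{4}
$$

## 3. Proof of Theorem 1

Let $M=\langle\sigma\sigma^\top\rangle$ be the correlation matrix, and let $m=\langle\sigma_1\sigma\rangle$ be its first column. The matrix
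$$
A:=M-mm^\top=\big\langle(\sigma-\sigma_1m)(\sigma-\sigma_1m)^\top\big\rangle
$$
is positive semidefinite, and its first row and column vanish. Define
$$
S=S(t):=\mathbb E[m\cdot m']=\frac1N\,\mathbb E\operatorname{tr}(MM'),
$$
where the equality holds by symmetry among the sites. We claim that
$$
\boxed{\;(1-t)\,S+t\,\frac{S^2}{N}\le1\qquad(0\le t\le1).\;} \tag{5}
$$

Negating $\sigma_1$ together with $J=\{x_{12},\dots,x_{1N}\}$ leaves $H$ unchanged. Hence $m_i$ is odd in $J$ for $i\ge2$, while $m_1=1$. By (4), $D_{1k}m_i=A_{ik}$. Applying (3) to each $m_i$ with $i\ge2$ and summing gives
$$
S-1\le\frac tN\,\mathbb E\operatorname{tr}(AA').
$$
Since $A$ and $A'$ are positive semidefinite,
$$
\begin{aligned}
\operatorname{tr}(MM')&=\operatorname{tr}(AA')+m\cdot A'm+m'\cdot Am'+(m\cdot m')^2\\
&\ge\operatorname{tr}(AA')+(m\cdot m')^2.
\end{aligned} \tag{6}
$$
Taking expectations and using Jensen's inequality, we get $\mathbb E\operatorname{tr}(AA')\le NS-S^2$. This proves (5).

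By (5), $S\le1/(1-t)$. Also $S\le\sqrt N$, since otherwise both $S$ and $S^2/N$ would exceed $1$, contradicting (5). Now (2) and (4) give
$$
\operatorname{Var}F=\frac12\int_0^1(S(t)-1)\,dt
\le\frac12\int_0^1\min\Big\{\frac1{1-t},\sqrt N\Big\}\,dt-\frac12
=\frac14\log N. \qquad\blacksquare
$$

## 4. Proof of Theorem 2

Throughout this section $N$ is large and $k\le K\le N/2$.

**Small correlations.** Let $\varphi$ be a monomial in $\sigma_1,\dots,\sigma_k$. With $\sigma,\rho$ two independent Gibbs samples,
$$
\sum_{j=1}^N\langle\varphi\sigma_j\rangle^2
=\langle\varphi(\sigma)\varphi(\rho)\,\sigma\cdot\rho\rangle
\le\langle(\sigma\cdot\rho)^2\rangle^{1/2}
=(\operatorname{tr}M^2)^{1/2}.
$$
The right side has expectation at most $(NS(1))^{1/2}\le N^{3/4}$. The terms with $j>k$ all have the same expectation, so
$$
\mathbb E\langle\varphi\sigma_{k+1}\rangle^2\le2N^{-1/4}. \tag{7}
$$

**A recursion.** Put $P_k=D_{12}D_{23}\cdots D_{k-1,k}$, with $P_1$ the identity, and let $c_k=\mathbb E[P_kM_{1k}]$. Then $c_1=1$. By (4),
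$$D_{k,k+1}M_{1,k+1}=M_{1k}-M_{1,k+1}M_{k,k+1},$$
and therefore
$$
c_{k+1}=c_k-\mathbb E\,P_k\big(\langle\sigma_1\sigma_{k+1}\rangle\langle\sigma_k\sigma_{k+1}\rangle\big).
$$

Expand the last term using (4). Each derivative turns a product of $r$ Gibbs averages of monomials into $2r$ signed products of at most $r+1$ such averages. We obtain at most $2^{k-1}k!$ products in all.

The derivatives in $P_k$ involve only the sites $1,\dots,k$. So every product still has two factors of the form in (7), and its other factors have absolute value at most $1$. By Cauchy–Schwarz,
$$|c_{k+1}-c_k|\le2^kk!\,N^{-1/4}.$$
Since $(2K)^K\le(\log N)^K\le N^{1/5}$, summing these bounds gives
$$
|c_k-1|\le(2K)^KN^{-1/4}\le N^{-1/20}\qquad(k\le K).
$$

**Projection onto cycles.** For $k\ge3$, the complete graph has $N(N-1)\cdots(N-k+1)/(2k)$ cycles $\gamma$ of length $k$. The monomials $x_\gamma=\prod_{e\in\gamma}x_e$ are centered and orthonormal. Gaussian integration by parts, symmetry and $D_{1k}F=M_{1k}$ give $\mathbb E[Fx_\gamma]=N^{-k/2}c_k$. By Bessel's inequality,
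$$
\operatorname{Var}F\ge\sum_{k=3}^K\frac{c_k^2}{2k}\prod_{j=0}^{k-1}\Big(1-\frac jN\Big)
\ge\big(1-N^{-1/20}\big)^2\Big(1-\frac{K^2}N\Big)\sum_{k=3}^K\frac1{2k}.
$$
As $K\le\log N$, the right side equals $\frac12\sum_{k=3}^K\frac1k-o(1)$. $\blacksquare$

This completes the proof of both theorems of [9].

## 5. Complement: proof of Theorem 3

Put $n=N^{1/3}$. We use a weak random field to construct a function $G(x)$ such that
$$
\mathbb E(F-G)^2\le1,\qquad\mathbb E|\nabla G|^2\le8n. \tag{8}
$$

**Why (8) suffices.** Let $\tau=1-1/n$ and split the variance as
$$
\operatorname{Var}F=\sum_{\alpha\ne0}\tau^{|\alpha|}\hat F(\alpha)^2+\sum_{\alpha\neq0}(1-\tau^{|\alpha|})\hat F(\alpha)^2.
$$
By (1) and (5), the first sum equals $\frac12\int_0^\tau(S(t)-1)\,dt\le\frac12\log n=\frac16\log N$.

In the second sum, use $1-\tau^{|\alpha|}\le\min\{1,|\alpha|/n\}$ and $\hat F^2\le2(\hat F-\hat G)^2+2\hat G^2$. By (1) at $t=1$, this sum is at most
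$$2\,\mathbb E(F-G)^2+\frac2n\,\mathbb E|\nabla G|^2\le18.$$

**The magnetization in a weak field.** Add $\sqrt s\,z\cdot\sigma$ to $H$, where $z$ is an independent standard Gaussian vector and $0\le s\le n^{-2}$. From now on $\langle\cdot\rangle$, $M$, $m$ and $A$ refer to this model. Let $u=\langle\sigma\rangle$. We claim that
$$
\mathbb E|u|^4\le4n^4. \tag{9}
$$

Put $w=u-u_1m$. The functions $u_1$ and $m_i$ for $i\ge2$ are odd in $\{x_{12},\dots,x_{1N},z_1\}$. Their derivatives are
$$
D_{1k}u_1=w_k,\quad\partial_{z_1}u_1=\sqrt s\,(1-u_1^2),\qquad
D_{1k}m_i=A_{ik},\quad\partial_{z_1}m_i=\sqrt s\,w_i.
$$
Apply (3) with $t=1$ to the Gaussian vector $(x,z)$. This gives
$$
\mathbb Eu_1^2\le s+\frac1N\mathbb E|w|^2,\qquad
\mathbb E|m|^2-1\le\frac1N\mathbb E\operatorname{tr}A^2+s\,\mathbb E|w|^2.
$$
Inequality (6) still holds, so $\mathbb E\operatorname{tr}A^2\le N\mathbb E|m|^2-\mathbb E|m|^4$. Since $Ns\le n$, we obtain
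$$
\mathbb E|u|^2\le n+\mathbb E|w|^2,\qquad
\mathbb E|m|^4\le n^3+n\,\mathbb E|w|^2. \tag{10}
$$

Define $a,b\ge0$ by $\mathbb E|u|^4=a^2n^4$ and $\mathbb E|m|^4=bn^3$. Then $\mathbb E|u|^2\le an^2$ and $\mathbb Eu_1^4\le\mathbb Eu_1^2\le a/n$. By Cauchy–Schwarz, $\mathbb E[u_1^2|m|^2]\le n\sqrt{ab}$. By symmetry and the inequality $u\cdot Mu=\langle(u\cdot\sigma)^2\rangle\ge|u|^4$,
$$
\mathbb E[u_1(m\cdot u)]=\frac1N\mathbb E[u\cdot Mu]\ge a^2n.
$$
Expanding $|w|^2$ therefore gives
$$
\mathbb E|w|^2\le\mathbb E|u|^2-2a^2n+n\sqrt{ab}.
$$
Substituting this into (10) and using $n\ge1$ yields
$$
2a^2\le1+\sqrt{ab},\qquad b\le1+a+\sqrt{ab}.
$$
Since $\sqrt{ab}\le(a+b)/2$, the second inequality gives $b\le2+3a$, and then the first gives $a^2\le1+a$. Hence $a\le2$, which is (9).

**Construction of $G$.** Write $\mathbb E_z$ for the expectation over $z$ alone, and define
$$
G_s(x)=\mathbb E_z\log\Big(2^{-N}\sum_\sigma e^{H(\sigma)+\sqrt s\,z\cdot\sigma}\Big)-\frac{Ns}2,\qquad G=G_{n^{-2}}.
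$$
Then $G_0=F$, and Gaussian integration by parts gives $\partial_sG_s=-\frac12\mathbb E_z|u|^2$. By Minkowski's inequality and (9),
$$\|F-G\|_{L^2}\le\tfrac12\,n^{-2}\cdot2n^2=1.$$

Now fix $s=n^{-2}$. Integration by parts gives $\mathbb E_z[z_ju_i]=\sqrt s\,\mathbb E_z[M_{ij}-u_iu_j]$. Bessel's inequality for the orthonormal family $(z_j)$ then shows, in Hilbert–Schmidt norm, that
$$
\|\mathbb E_z(M-uu^\top)\|^2\le n^2\,\mathbb E_z|u|^2.
$$
Also $\|\mathbb E_z[uu^\top]\|^2\le\mathbb E_z|u|^4$. By (9),
$$
\mathbb E\|\mathbb E_zM\|^2\le2n^2\,\mathbb E|u|^2+2\,\mathbb E|u|^4\le12n^4.
$$
Since $D_{ij}G=\mathbb E_zM_{ij}$, we conclude that $\mathbb E|\nabla G|^2\le12n^4/(2N)\le8n$. This proves (8), and with it Theorem 3. $\blacksquare$
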